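\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}

\begin{center}
{\large\bf A short proof of the limiting eigenvalue distribution\\
of a high-dimensional distance covariance matrix}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}\quad
Li, Wang and Yao showed that the eigenvalue distribution of the distance covariance matrix has a universal limit, characterized by three equations. We give a short proof of this theorem under its original assumptions. All three equations follow from one integration by parts, carried out directly for the given entries and population covariances. The proof needs no Gaussian comparison, no truncation, no bound on extreme eigenvalues and no earlier limit theorem for random matrices. Uniqueness of the solution follows from the Schwarz lemma and holds at each point of the upper half-plane. As an application, we recover the same limit under finite-rank dependence.
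\end{quotation}

\section{Introduction}

\citet{SRB07} measure the dependence between random vectors $\bx\in\mathbb R^p$ and $\by\in\mathbb R^q$ by their \emph{distance covariance}, which vanishes exactly under independence. In high dimensions, however, its sample version may see only linear dependence \citep{Z20}. This led \citet{LWY23} to study a matrix whose normalized trace approximates the squared sample distance covariance. For data matrices $X=(\bx_1,\dots,\bx_n)$ and $Y=(\by_1,\dots,\by_n)$, their \emph{distance covariance matrix} (DCM) is
\begin{equation}\label{dcm}
S_{xy}=PD_xPD_yP,\qquad D_x=\frac1pX'X+\kappa_xI_n,\qquad D_y=\frac1qY'Y+\kappa_yI_n,
\end{equation}
where
\[
P=I_n-\frac1n\mathbf 1_n\mathbf 1_n',\qquad
\kappa_x=\frac1{pn}\sum_{i=1}^n\|\bx_i\|^2,\qquad
\kappa_y=\frac1{qn}\sum_{i=1}^n\|\by_i\|^2 .
\]
Their main theorem identifies the limiting eigenvalue distribution of $S_{xy}$ when the two samples are independent and $n,p,q$ grow proportionally.

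The original proof has three parts. For Gaussian data, the population covariances are diagonalized, and a leave-one-out analysis of one factor is combined with the theorem of \citet{S95} for the other. Gaussianity is then removed by Lindeberg's method, which requires truncation and a bound on extreme eigenvalues. Uniqueness comes from a chain of Cauchy--Schwarz estimates, whose key inequality is verified for large values of the spectral parameter.

We know of no other proof in this generality, and related work also starts from Gaussian data. \citet{DW21} describe products of two kernel matrices built from isotropic Gaussian samples by a free multiplicative convolution. To follow that route here, one would have to import the limit law of each factor and an asymptotic freeness theorem for matrices without rotation invariance. For mixtures of separable covariance models, \citet{D26} applies Stein's lemma in the Gaussian case and then proves universality under a sixth moment condition.

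The contribution of this paper is a direct proof, based on three observations. Let $A$ and $C$ denote $D_x$ and $D_y$ with $\kappa_x$ and $\kappa_y$ replaced by their limits. First, the scalar shifts in $A$ and $C$ give deterministic bounds on $R=(C-zA^{-1})^{-1}$ and on all the derivatives we need. We can therefore integrate by parts in the original entries, without diagonalizing or truncating anything. Second, the resulting identity gives two of the limiting equations, and the third is one of these with the samples exchanged. The limit law of a single factor is never needed. Third, a change of variable turns the system into a fixed point equation for a bounded holomorphic map of two half-planes, to which the Schwarz lemma applies.

The tools themselves are not new. The passage to $AC$ and the auxiliary function $w$ are due to \citet{LWY23}. Integration by parts for non-Gaussian entries is the method of \citet{KKP96}, and concentration through finite-rank changes is used by \citet{GL09}. Symmetric systems of resolvent traces appear in \citet{V01} for products of Haar-rotated matrices. Holomorphic fixed point arguments were applied to related equations by \citet{BB07} and \citet{HRS07}.

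Section~\ref{sec:model} gives the assumptions, and Section~\ref{sec:lsd} states the main theorem. Section~\ref{sec:dep} extends it to finite-rank dependence. Appendix~\ref{sec:tools} lists the tools, and Appendix~\ref{sec:proofs} contains the complete proofs.

\section{Distance covariance matrix}\label{sec:model}

For a $d\times d$ matrix $M$ with real eigenvalues $\lambda_1,\dots,\lambda_d$, write $F^M=d^{-1}\sum_j\delta_{\lambda_j}$. Let $\CC^+$ and $\CC^-$ be the open upper and lower half-planes. The Stieltjes transform of a probability measure $F$ is $\int(t-z)^{-1}dF(t)$, $z\in\CC^+$. A prime on a matrix denotes transposition without conjugation, and $\|\cdot\|$ is the Euclidean or spectral norm.

We work under the hypotheses of \citet{LWY23}.
\begin{description}
\item[Assumption (a)] As $n\to\infty$, $p/n\to c_1\in(0,\infty)$ and $q/n\to c_2\in(0,\infty)$.
\item[Assumption (b)] $X=\Sigma_x^{1/2}W_1$ and $Y=\Sigma_y^{1/2}W_2$, where $\Sigma_x,\Sigma_y$ are deterministic and positive semidefinite. The entries of $W_1\in\mathbb R^{p\times n}$ and $W_2\in\mathbb R^{q\times n}$ are independent copies of a variable $\xi$ with $\E\xi=0$, $\E\xi^2=1$ and $\E\xi^4<\infty$.
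\item[Assumption (c)] $\|\Sigma_x\|$ and $\|\Sigma_y\|$ stay bounded, and $F^{\Sigma_x}\to H_x$, $F^{\Sigma_y}\to H_y$ weakly.
\end{description}
Put $\gamma_x=\int t\,dH_x(t)$ and $\gamma_y=\int t\,dH_y(t)$, and define
\[
\varphi(v)=\gamma_x+\int\frac{t\,dH_x(t)}{1+tv/c_1},\qquad
\psi(w)=\gamma_y+\int\frac{t\,dH_y(t)}{1+tw/c_2}.
\]

\section{Limiting spectral distribution of $S_{xy}$ under independence}\label{sec:lsd}

The following is Theorem 3.1 of \citet{LWY23}, with its integrals abbreviated by $\varphi$ and $\psi$.

\begin{theorem}\label{main}
Under Assumptions (a)--(c), with probability one $F^{S_{xy}}$ converges weakly to a nonrandom probability measure $F$. There are analytic functions $w=w(z)$ and $m=m(z)$ on $\CC^+$ which, together with the Stieltjes transform $s=s(z)$ of $F$, satisfy
\begin{equation}\label{sys}
1+zs=wm,\qquad w=s\,\varphi(sm),\qquad m=\psi(w).
\end{equation}
For each $z\in\CC^+$, this system has at most one solution $(s,w,m)$ in
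\[
\mathcal U=\CC^+\times\CC^+\times\CC^- .
\]
If $\gamma_x\gamma_y>0$, then $(s(z),w(z),m(z))$ is that solution.
\end{theorem}

\begin{remark}
If $\gamma_x\gamma_y=0$, then \eqref{sys} forces $w=0$ or $m=0$, so no solution lies in $\mathcal U$. In this case $F=\delta_0$, a case also set aside in the original uniqueness proof.
\end{remark}

\begin{remark}
With $v=sm$, the system takes the form
\begin{equation}\label{sym}
1+zs=w\,\psi(w),\qquad v=s\,\psi(w),\qquad w=s\,\varphi(v).
\end{equation}
The last two equations are mirror images of each other, so only one of them has to be derived.
\end{remark}

\section{Application to finite-rank dependence}\label{sec:dep}

\citet{LWY23} also consider the dependent observations
\begin{equation}\label{dep}
\bz_i=\varepsilon_i\,\Gamma\bx_i+\by_i,\qquad \Gamma=\sum_{k=1}^r\theta_k\mathbf a_k\mathbf b_k'.
\end{equation}
Here $r$ and the $\theta_k$ are fixed, and $\mathbf a_k\in\mathbb R^q$, $\mathbf b_k\in\mathbb R^p$ are uniformly distributed unit vectors. The $\varepsilon_i$ are independent copies of a standardized variable with finite fourth moment. All of these are independent of one another and of $(X,Y)$. Define $\kappa_z$, $D_z$ and $S_{xz}$ as in \eqref{dcm}, with $Z=(\bz_1,\dots,\bz_n)$ in place of $Y$. Our proof also gives their Theorem 4.1.

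\begin{theorem}\label{finite}
In model \eqref{dep}, under Assumptions (a)--(c), with probability one $F^{S_{xz}}$ converges weakly to the measure $F$ of Theorem~\ref{main}.
\end{theorem}

Their results on the largest eigenvalues of $S_{xz}$ are separate statements, which we do not revisit.

\appendix
\section{Technical tools}\label{sec:tools}

We quote three textbook facts and prove two short lemmas.

\begin{lemma}\label{standard}
\begin{enumerate}
\item[(i)] \citep[Theorem A.43]{BS10} For $n\times n$ Hermitian matrices $M$ and $N$, the distribution functions of $F^M$ and $F^N$ differ by at most $\operatorname{rank}(M-N)/n$.
\item[(ii)] \citep{M89} Let $f$ be a real function of $k$ independent random vectors that changes by at most $b$ when any one of them is replaced. Then $\mathbb P(|f-\E f|>t)\le2\exp\{-2t^2/(kb^2)\}$ for $t>0$.
\item[(iii)] \citep[Theorem B.9]{BS10} Probability measures $F_n$ converge weakly to a probability measure $F$ if their Stieltjes transforms converge to that of $F$ on $\CC^+$. By equicontinuity, a countable dense set of points suffices.
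\end{enumerate}
\end{lemma}

\begin{lemma}\label{ibp}
If $f:\mathbb R\to\CC$ is $C^2$ with bounded second derivative, then
\[
|\E\{\xi f(\xi)\}-\E f'(\xi)|\le\big(1+\tfrac12\E|\xi|^3\big)\sup|f''|.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $\E\{\xi f(\xi)\}$ is within $\frac12\E|\xi|^3\sup|f''|$ of $f'(0)$, and $\E f'(\xi)$ is within $\E|\xi|\sup|f''|$ of $f'(0)$.
\end{proof}

\begin{lemma}\label{schwarz}
A bounded holomorphic map $\Phi:(\CC^+)^2\to(\CC^+)^2$ has at most one fixed point.
\end{lemma}

\begin{proof}
Being bounded, neither component of $\Phi$ is onto. Identify each half-plane conformally with the unit disc so that one fixed point becomes $(0,0)$. Suppose $(a_1,a_2)$ is another, say with $|a_1|\ge|a_2|$. Then $\zeta\mapsto\Phi_1(\zeta,\zeta a_2/a_1)$ maps the disc into itself and fixes both $0$ and $a_1\ne0$. By the Schwarz lemma it is the identity. Thus $\Phi_1$ is onto, a contradiction.
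\end{proof}

\section{Proofs}\label{sec:proofs}

Write $\tau(M)=n^{-1}\tr M$ and
\[
A=\frac1pX'X+\gamma_xI_n,\qquad C=\frac1qY'Y+\gamma_yI_n .
\]
The letter $K$ denotes constants that depend neither on $n$ nor on the data. They may depend on $z\in\CC^+$.

\subsection{Proof of Theorem \ref{main}}

We reduce the problem to $AC$, show that three resolvent traces concentrate, derive the equations for their limit points, and prove uniqueness.

\medskip
\noindent{\em Step 1. Reduction to $AC$.}
\smallskip

For positive semidefinite $M$ and $N$, the matrices $MN$, $N^{1/2}MN^{1/2}$ and $M^{1/2}NM^{1/2}$ have the same eigenvalues. Hence each ordered eigenvalue of $MN$ is nondecreasing in either factor. Also, by Lemma~\ref{standard}(i), a change of bounded rank in either factor does not affect weak limits of $F^{MN}$. Now $S_{xy}$ has the eigenvalues of $(PD_xP)D_y$, and $\operatorname{rank}(PD_xP-D_x)\le2$. So we may replace $S_{xy}$ by $D_xD_y$.

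We have $\E\kappa_x=p^{-1}\tr\Sigma_x\to\gamma_x$. Since $\operatorname{Var}\|\bx_1\|^2\le K\tr\Sigma_x^2\le Kp$, the variance of $\kappa_x$ is $O(n^{-2})$, which is summable. Thus $\kappa_x\to\gamma_x$, and likewise $\kappa_y\to\gamma_y$, almost surely.

If $\gamma_x\gamma_y=0$, the Cauchy--Schwarz inequality for the trace norm of $D_x^{1/2}D_y^{1/2}$ gives
\[
\int\sqrt t\,dF^{D_xD_y}(t)\le\{\tau(D_x)\tau(D_y)\}^{1/2}=2\sqrt{\kappa_x\kappa_y}\to0 .
\]
The theorem then holds with $F=\delta_0$ and $(s,w,m)=(-1/z,\,-2\gamma_x/z,\,2\gamma_y)$.

From now on let $\gamma_x\gamma_y>0$. Almost surely, for some $\epsilon_n\to0$,
\[
(1-\epsilon_n)A\preceq D_x\preceq(1+\epsilon_n)A,\qquad
(1-\epsilon_n)C\preceq D_y\preceq(1+\epsilon_n)C .
\]
The ratios of corresponding eigenvalues of $D_xD_y$ and $AC$ therefore tend to $1$ uniformly. It suffices to treat $F^{AC}$.

\medskip
\noindent{\em Step 2. Bounds and concentration.}
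\smallskip

Fix $z\in\CC^+$, put $G=(AC-zI_n)^{-1}$, and let
\[
s_n=\tau(G),\qquad w_n=\tau(AG),\qquad v_n=\tau(CG).
\]
Then $s_n$ is the Stieltjes transform of $F^{AC}$. Exchanging the two samples transposes $G$, so it fixes $s_n$ and exchanges $w_n$ with $v_n$. Define
\[
V=q^{-1/2}Y,\qquad R=GA=(C-zA^{-1})^{-1},\qquad U=VR,\qquad Q=I_q-VRV'.
\]
Note that $R'=R$ and
\begin{equation}\label{traces}
\tau(R)=w_n,\quad \tau(CR)=1+zs_n,\quad \tau(RA^{-1})=s_n,\quad \tau(CRA^{-1})=v_n .
\end{equation}

For real $t$ and nonreal $\zeta$ we have
\begin{equation}\label{line}
|1+t\zeta|\ge|\Im\zeta|/|\zeta| .
\end{equation}
Hence the middle factor of
\[
R=C^{-1/2}\big(I_n-zC^{-1/2}A^{-1}C^{-1/2}\big)^{-1}C^{-1/2}
\]
has norm at most $|z|/\Im z$. From $C=V'V+\gamma_yI_n$ we get $\|C^{-1/2}\|\le\gamma_y^{-1/2}$ and $\|VC^{-1/2}\|\le1$. Therefore, for \emph{every} value of the data and locally uniformly in $z$,
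\begin{equation}\label{bounds}
\|A^{-1}\|,\ \|R\|,\ \|U\|,\ \|Q\|\le K .
\end{equation}

Replacing one of the $2n$ independent columns of $X$ and $Y$ changes $A$ or $C$ by a matrix of rank at most two. Inversion preserves the rank of a difference, so $G=RA^{-1}$ and $R$ also change by rank at most two. By \eqref{bounds}, $s_n$ and $w_n$ are bounded and change by at most $K/n$. The same holds for $v_n$ by symmetry. Apply Lemma~\ref{standard}(ii) to real and imaginary parts. With the Borel--Cantelli lemma, this gives
\begin{equation}\label{conc}
s_n-\E s_n,\quad w_n-\E w_n,\quad v_n-\E v_n\ \longrightarrow\ 0\qquad\text{almost surely and in }L^1.
\end{equation}

\medskip
\noindent{\em Step 3. The limiting equations.}
\smallskip

Take any subsequence along which the bounded sequence $\E(s_n,w_n,v_n)$ converges, say to $(s,w,v)$. We first check that $s,w,v\in\CC^+$. Since $\E A$ and $\E C$ are bounded multiples of $I_n$, independence gives $\E\tau(AC)\le K$. So the measures $\E F^{AC}$ on $[0,\infty)$ are tight, and $\Im s>0$. Next, $w_n=\tau\{A(A^{1/2}CA^{1/2}-zI_n)^{-1}\}$, and this resolvent has positive definite imaginary part. Hence $\Im w_n\ge\gamma_x\Im s_n$, and by symmetry $\Im v_n\ge\gamma_y\Im s_n$.

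Write $\Sigma=\Sigma_y$ and $W_2=(\xi_{ij})$. For a given pair $(i,j)$, let $\partial=\partial/\partial\xi_{ij}$ and $J=\partial V=q^{-1/2}\Sigma^{1/2}e_ie_j'$, where $e_i\in\mathbb R^q$ and $e_j\in\mathbb R^n$ are coordinate vectors. From $\partial R=-R(J'V+V'J)R$ we obtain
\begin{equation}\label{der}
\partial R=-RJ'U-U'JR,\qquad \partial U=QJR-UJ'U,\qquad \partial Q=-QJU'-UJ'Q .
\end{equation}
Apart from the constant matrix $J$, these formulas involve only matrices bounded in \eqref{bounds}. Differentiating once more therefore gives $\|\partial^2U\|\le K\|J\|^2\le K/q$ everywhere.

Let $M$ be $I_n$ or $A^{-1}$; neither depends on $W_2$. Let $T$ be a deterministic complex $q\times q$ matrix with $\|T\|\le K$. Then
\[
\tr(V'TVRM)=\sum_{i,j}\xi_{ij}f_{ij},\qquad f_{ij}=q^{-1/2}(\Sigma^{1/2}TUM)_{ij},\qquad |\partial^2f_{ij}|\le Kq^{-3/2}.
\]
By Lemma~\ref{ibp}, applied conditionally on the other entries, the expectation of this sum is $\sum_{i,j}\E\,\partial f_{ij}+O(n^{1/2})$. By \eqref{der},
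\[
\partial f_{ij}=\frac1q(\Sigma^{1/2}TQ\Sigma^{1/2})_{ii}(RM)_{jj}-\frac1q(\Sigma^{1/2}TU)_{ij}(\Sigma^{1/2}UM)_{ij}.
\]
The second terms sum to $O(1)$ by the Cauchy--Schwarz inequality, as both matrices have Frobenius norm $O(n^{1/2})$. The first terms sum to $n\cdot q^{-1}\tr(\Sigma TQ)\cdot\tau(RM)$. Here $q^{-1}\tr(\Sigma TQ)$ is bounded, while $\tau(RM)$ is $w_n$ or $s_n$ and so concentrates by \eqref{conc}. Writing $\ell_n(T)=q^{-1}\E\tr(TQ)$ and dividing by $n$, we arrive at the basic identity
\begin{equation}\label{key}
\E\tau(V'TVRM)=\ell_n(\Sigma T)\,\E\tau(RM)+o(1).
\end{equation}

First take $M=I_n$. Since $VRV'=I_q-Q$, the left side is $(q/n)\{q^{-1}\tr T-\ell_n(T)\}$. Thus
\[
q^{-1}\tr T=\ell_n\big((I_q+w\Sigma/c_2)T\big)+o(1).
\]
The choice $T=(I_q+w\Sigma/c_2)^{-1}\Sigma$, which is bounded by \eqref{line}, yields $\ell_n(\Sigma)\to\psi(w)-\gamma_y$.

Now take $T=I_q$ in \eqref{key} and add $\gamma_y\E\tau(RM)$ to both sides. This gives
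\[
\E\tau(CRM)=\psi(w)\,\E\tau(RM)+o(1).
\]
By \eqref{traces}, the cases $M=I_n$ and $M=A^{-1}$ read $1+zs=w\psi(w)$ and $v=s\psi(w)$. Exchanging the samples in the latter gives $w=s\varphi(v)$. These are the equations \eqref{sym}. As $\psi$ maps $\CC^+$ into $\CC^-$, the triple $(s,w,\psi(w))$ is a solution of \eqref{sys} in $\mathcal U$.

\medskip
\noindent{\em Step 4. Uniqueness.}
\smallskip

Let $(s,w,m)\in\mathcal U$ be any solution of \eqref{sys}, and put $v=sm$ and $u=zsm$. We claim that $u\in\CC^+$. The formula
\[
\Im\{w\psi(w)\}=\Im w\,\Big\{\gamma_y+\int\frac{t\,dH_y(t)}{|1+tw/c_2|^2}\Big\}
\]
shows that $w\psi(w)\in\CC^+$. In the same way, $\Im\{v\varphi(v)\}$ has the sign of $\Im v$. Since $1+zs=w\psi(w)=v\varphi(v)$, both $zs$ and $v=sm$ lie in $\CC^+$. In terms of principal arguments, $\arg z+\arg s<\pi$ and $\arg s+\arg m>0$. Because $\arg m<0<\arg z$, it follows that $0<\arg z+\arg s+\arg m<\pi$, which proves the claim.

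For $\zeta\in\CC^+$, define
\[
\chi(\zeta)=\frac{\varphi(\zeta/z)}z=\frac{\gamma_x}z+\int\frac{t\,dH_x(t)}{z+t\zeta/c_1}.
\]
Then $\Im\chi\le\gamma_x\Im(1/z)<0$ and $|\chi|\le2\gamma_x/\Im z$. So $\chi$ and $-1/\chi$ take their values in a compact subset of $\CC^-$. The system gives $w=zs\chi(u)$, $u=zs\psi(w)$ and $w\psi(w)=u\chi(u)=1+zs$. Consequently,
\begin{equation}\label{fixed}
(w,u)=\left(\frac1{\psi(w)-1/\chi(u)},\ \frac1{\chi(u)-1/\psi(w)}\right).
\end{equation}
Regard the right side as a function on $(\CC^+)^2$. Since $\psi$ and $-1/\psi$ take values in $\CC^-$, both denominators have imaginary part at most $-\delta$, for a constant $\delta>0$. The right side is thus a bounded holomorphic self-map of $(\CC^+)^2$. By Lemma~\ref{schwarz}, $w$ is uniquely determined, and so are $m=\psi(w)$ and $s=(wm-1)/z$.

\medskip
\noindent{\em Conclusion.}
By Steps 3 and 4, for each $z\in\CC^+$ the bounded sequence $\E(s_n,w_n)$ has a single limit point $(s(z),w(z))$, and hence converges to it. The functions $\E w_n$ are analytic and locally uniformly bounded, so $w$ and $m=\psi(w)$ are analytic by Vitali's theorem. Let $F$ be a weak limit point of the tight sequence $\E F^{AC}$. Its Stieltjes transform is $s$. By \eqref{conc} and Lemma~\ref{standard}(iii), $F^{AC}\to F$ weakly, almost surely. Step 1 transfers this limit to $F^{S_{xy}}$.\qed

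\subsection{Proof of Theorem \ref{finite}}

Let $\eta_n=(qn)^{-1}\sum_i\varepsilon_i^2\|\Gamma\bx_i\|^2$. Since $\E(\mathbf b'\bx_1)^4\le K$ for every unit vector $\mathbf b$, Jensen's inequality gives
\[
\E\eta_n^2\le q^{-2}\,\E\varepsilon_1^4\,\E\|\Gamma\bx_1\|^4=O(n^{-2}).
\]
Thus $\eta_n\to0$ almost surely. The triangle inequality gives $|\sqrt{\kappa_z}-\sqrt{\kappa_y}|\le\sqrt{\eta_n}$, so $\kappa_z\to\gamma_y$ almost surely.

As in Step 1, we may replace $S_{xz}$ by $D_xD_z$. If $\gamma_x\gamma_y=0$, the trace norm bound there shows that the limit is $\delta_0$. Otherwise, $\operatorname{rank}(Z'Z-Y'Y)\le2r$ allows us to replace $D_z$ by $q^{-1}Y'Y+\kappa_zI_n$. The eigenvalue comparison of Step 1 then reduces the problem to $AC$, whose limit is $F$.\qed

\begin{thebibliography}{99}

\bibitem[Bai and Silverstein(2010)]{BS10}
Bai, Z. D. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd edition. Springer, New York.

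\bibitem[Belinschi and Bercovici(2007)]{BB07}
Belinschi, S. T. and Bercovici, H. (2007). A new approach to subordination results in free probability. \emph{J. Anal. Math.} {\bf 101}, 357--365.

\bibitem[Deitmar(2026)]{D26}
Deitmar, B. (2026). Spectral approximation for the separable covariance mixture model. arXiv:2604.18181.

\bibitem[Ding and Wu(2021)]{DW21}
Ding, X. and Wu, H.-T. (2021). On the spectral property of kernel-based sensor fusion algorithms of high dimensional data. \emph{IEEE Trans. Inform. Theory} {\bf 67}, 640--670. arXiv:1909.11734.

\bibitem[Guntuboyina and Leeb(2009)]{GL09}
Guntuboyina, A. and Leeb, H. (2009). Concentration of the spectral measure of large Wishart matrices with dependent entries. \emph{Electron. Commun. Probab.} {\bf 14}, 334--342.

\bibitem[Helton et al.(2007)]{HRS07}
Helton, J. W., Rashidi Far, R. and Speicher, R. (2007). Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. \emph{Int. Math. Res. Not.} {\bf 2007}, rnm086.

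\bibitem[Khorunzhy et al.(1996)]{KKP96}
Khorunzhy, A. M., Khoruzhenko, B. A. and Pastur, L. A. (1996). Asymptotic properties of large random matrices with independent entries. \emph{J. Math. Phys.} {\bf 37}, 5033--5060.

\bibitem[Li et al.(2023)]{LWY23}
Li, W., Wang, Q. and Yao, J. (2023). Eigenvalue distribution of a high-dimensional distance covariance matrix with application. \emph{Statist. Sinica} {\bf 33}, 149--168. Theorem numbers and descriptions of the proof refer to arXiv:2105.07641.

\bibitem[McDiarmid(1989)]{M89}
McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, 148--188. Cambridge University Press.

\bibitem[Silverstein(1995)]{S95}
Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} {\bf 55}, 331--339.

\bibitem[Sz\'ekely et al.(2007)]{SRB07}
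Sz\'ekely, G. J., Rizzo, M. L. and Bakirov, N. K. (2007). Measuring and testing dependence by correlation of distances. \emph{Ann. Statist.} {\bf 35}, 2769--2794.

\bibitem[Vasilchuk(2001)]{V01}
Vasilchuk, V. (2001). On the law of multiplication of random matrices. \emph{Math. Phys. Anal. Geom.} {\bf 4}, 1--36.

\bibitem[Zhu et al.(2020)]{Z20}
Zhu, C., Zhang, X., Yao, S. and Shao, X. (2020). Distance-based and RKHS-based dependence metrics in high dimension. \emph{Ann. Statist.} {\bf 48}, 3366--3394.

\end{thebibliography}
\end{document}
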